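# Finding one triangulation that is close to optimal in both treewidth and fill-in

Claude

*Autonomous unpublished manuscript*

## Abstract

Two polynomial algorithms are presented that combine a triangulation of a graph $G$ having $f$ fill-in edges with a tree decomposition of $G$ whose bags have at most $k$ vertices. The first produces a triangulation with at most $f$ fill-in edges and cliques of size at most $(2+\sqrt6)k$. The second produces, for any $0<\epsilon\le1$, a triangulation with cliques of size at most $(1+\epsilon)k$ and $O(\epsilon^{-4})f$ fill-in edges. Thus every graph has one triangulation that is within constant factors of both its treewidth and its minimum fill-in, which answers a question of Dereniowski and Stański. The constant $2+\sqrt6$ cannot be lowered below $1+\sqrt2$, and the factor $O(\epsilon^{-4})$ cannot be lowered to $o(1/\epsilon)$.

## 1 Introduction

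A triangulation of a graph $G$ is a chordal graph obtained by adding edges to $G$. Its quality is commonly measured in one of two ways. Dynamic programming and probabilistic inference are governed by the size of the largest clique, whose minimum value is the *treewidth* $tw(G)$ plus one. The extra storage in sparse Cholesky factorization is governed by the number of added edges, whose minimum value is the *minimum fill-in* $mf(G)$. Both parameters are NP-hard to compute [ACP87, Ya81]. In this paper we show that they never conflict by more than constant factors.

It is known that the two optima need not be attained by the same triangulation [DS19]. Ghahremani and Chlebíková [GC23] study the gap between the treewidth and the width of minimum fill-in triangulations. Agrawal, Klein and Ravi [AKR93] show that, on graphs of bounded degree, nested dissection approximates several measures of a triangulation at once. Their factors are polylogarithmic, and they count all the edges rather than only the added ones.

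Dereniowski and Stański [DS19] prove a constant factor trade-off for interval supergraphs. For a graph of pathwidth $p$ and an integer $1\le t\le p+1$, they construct an interval supergraph with cliques of size at most $(1+2/t)(p+1)$ and at most $t+2$ times the minimum total number of edges. Their first open problem asks for a similar trade-off between treewidth and fill-in. In particular, they ask whether one chordal supergraph can approximate both parameters within constant factors.

We answer this question affirmatively. Let $k=tw(G)+1$. We show that *every* minimum fill-in triangulation has cliques of size less than $4.45k$. We also show that some triangulation has cliques of size at most $(1+\epsilon)k$ and $O(\epsilon^{-4})\,mf(G)$ fill-in edges, and that some triangulation of exactly optimal width has at most $k^2\,mf(G)$ fill-in edges. These bounds hold for all graphs and count only the added edges. The same factors for the total number of edges follow at once.

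Two of our tools were developed for reducing width. One is the exchange argument of Bellenbaum and Diestel [BD02], in the form used by Korhonen [Ko21]. The other is the pulling argument of Korhonen and Lokshtanov [KL23]. We prove the versions that we need. Our contribution is to control the number of edges. For widths close to optimal, this requires bounding how many vertices must be treated by the given tree decomposition rather than by the given triangulation.

Section 2 reviews elimination orderings. Section 3 gives an algorithm that shrinks large cliques without increasing the fill-in. Section 4 gives an algorithm that brings the width arbitrarily close to optimal. Section 5 deals with running time, Section 6 proves the lower bounds, and Section 7 discusses what remains open.

## 2 The Elimination Algorithm

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$. If $A'$ is a component of $G[A]$, then $N(A')\subseteq N(A)$. We also use the submodular inequality

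$$|N(A\cap B)|+|N(A\cup B)|\le|N(A)|+|N(B)|.\tag{1}$$

The size of a largest clique of a graph $H$ is denoted by $\omega(H)$.

**Definition** A *tree decomposition* of $G$ is a tree $T$ with a *bag* $B_x\subseteq V$ at each node $x$, such that both ends of every edge of $G$ lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its *size* is the size of its largest bag. The minimum possible size is $tw(G)+1$.

The nodes whose bags meet a connected set of vertices form a subtree, and pairwise intersecting subtrees have a common node. Making every bag a clique yields a chordal graph in which every clique lies in a bag.

The elimination algorithm takes an ordering $\sigma$ of $V$ and, for each vertex in turn, makes a clique of its later neighbors. The result is a triangulation $G_\sigma$. An ordering is *perfect* if no edge is added. For every clique $W$ of a chordal graph $H$ there is a perfect ordering of $H$ that ends with $W$. If $H$ is a triangulation of $G$ and $\sigma$ is perfect for $H$, then $G_\sigma\subseteq H$.

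**Definition** Let $\sigma$ be an ordering of a subset of $V$, and let $v$ be a vertex of this subset. Then $C_\sigma(v)$ is the component containing $v$ in the subgraph of $G$ induced by $v$ and its predecessors, and $d_\sigma(v)=|N(C_\sigma(v))|$.

When $\sigma$ orders all of $V$, the later neighbors of $v$ in $G_\sigma$ are exactly the vertices of $N(C_\sigma(v))$ [RTL76]. Consequently,

$$|E(G_\sigma)|=\sum_v d_\sigma(v),\qquad \omega(G_\sigma)=1+\max_v d_\sigma(v).\tag{2}$$

The sets $C_\sigma(v)$ define the *elimination forest* [Li90], in which $C_\sigma(v)$ consists of $v$ and its descendants. The sets of the roots are the components of $G$. The sets of the children of $v$ are the components of $G[C_\sigma(v)\setminus\{v\}]$.

By (2), a change of ordering that increases $d_\sigma(v)$ for only a few vertices controls both measures. Our two algorithms make changes of this kind.

## 3 The Splitting Algorithm

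Suppose that a triangulation has a clique $W$ much larger than $k$. Some set $X$ of at most $k$ vertices separates $W$ evenly in $G$. Eliminating $X$ last saves about $|W|^2/4$ edges inside $W$ and adds about $k|W|$ edges between $X$ and $W$. However, a vertex of $X$ may also become adjacent to many vertices outside $W$. We choose $X$ so that these additional edges are offset by edges that disappear.

**Definition** A *split* of a set $W\subseteq V$ is a partition $(X,A_1,\dots,A_r)$ of $V$, with empty parts allowed, such that no edge of $G$ joins two different sets $A_i$, and $|A_i\cap W|\le|W|/2$ for every $i$.

**Definition** Let $\sigma$ be an ordering of $V$ that ends with $W$. A split of $W$ is *stable* if for every $i$ and every $v\in A_i\setminus W$, the set $C=C_\sigma(v)$ satisfies
$$|X\cap C|\le|N(C)\setminus(A_i\cup X)|.$$

The algorithm is shown in Figure 1.

> **ALGORITHM Split$(G,H,T)$**
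>
> **Input:** *A triangulation $H$ of $G$ and a tree decomposition $T$ of $G$ of size $k$.*
>
> **Output:** *A triangulation with no more edges than $H$ and cliques of size at most $(2+\sqrt6)k$.*
>
> **While** $\omega(H)>(2+\sqrt6)k$ **do**
>
> 1. Find a largest clique $W$ of $H$ and a perfect ordering $\sigma$ of $H$ that ends with $W$.
> 2. Find a stable split $(X,A_1,\dots,A_r)$ of $W$ with $|X|\le k$.
> 3. Let $\pi$ list $V\setminus(W\cup X)$ in the order of $\sigma$, then $W\setminus X$, and then $X$.
> 4. Set $H\leftarrow G_\pi$.
>
> **Return** $H$.

Figure 1: The splitting algorithm

**Lemma 1** *If $G$ has a tree decomposition of size $k$ and $\sigma$ ends with $W$, then $W$ has a stable split with $|X|\le k$.*

**Proof:** Some bag $X$ has the property that every component of $G-X$ contains at most half of $W$ ([RS86]; see also [BG96, Lemma 1]). This gives a split with $|X|\le k$.

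We now apply the exchange of [BD02, Ko21]. Suppose that stability fails for $v\in A_i\setminus W$, and let $C=C_\sigma(v)$. Put
$$A_i'=A_i\cup C,\qquad A_j'=A_j\setminus(C\cup N(C))\ \ (j\ne i),\qquad X'=(X\setminus C)\cup(N(C)\setminus A_i).$$
These sets partition $V$, and no edge joins two different sets $A'_j$. Since $\sigma$ ends with $W$, the set $C$ is disjoint from $W$. Hence the new partition is a split. Moreover,
$$|X'|=|X|-|X\cap C|+|N(C)\setminus(A_i\cup X)|<|X|.$$
So a stable split is reached after at most $k$ exchanges. $\square$

**Theorem 2** *Every iteration of Split decreases the number of edges of $H$. Consequently, Split is correct, and every minimum fill-in triangulation $H$ of a graph $G$ satisfies $\omega(H)\le(2+\sqrt6)(tw(G)+1)$.*

**Proof:** Let $v\in A_i\setminus W$ and $C=C_\sigma(v)$. The set $C_\pi(v)$ is connected, avoids $X$, and has no vertex later than $v$ in $\sigma$. So it lies in $C\cap A_i$. No vertex of $C\cap A_i$ is later than $v$ in $\pi$, so $C_\pi(v)$ is a component of $G[C\cap A_i]$. Therefore
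$$N(C_\pi(v))\subseteq(X\cap C)\cup\big(N(C)\cap(A_i\cup X)\big).$$
By stability, $d_\pi(v)\le|N(C)|=d_\sigma(v)$.

If $v\in A_i\cap W$, then again $C_\pi(v)\subseteq A_i$. Hence $G_\pi$ has no edge between $A_i\cap W$ and $A_j\cap W$ for $i\ne j$.

Let $w=|W|$, $w_i=|A_i\cap W|$, $x=|X\setminus W|$ and $y=|X\cap W|$. Counting each edge at its earlier end gives
$$|E(G_\pi)|\le\sum_{v\notin W\cup X}d_\sigma(v)+\binom{w+x}2-\sum_{i<j}w_iw_j,\qquad |E(H)|\ge\sum_{v\notin W}d_\sigma(v)+\binom w2 .$$
Since $\sum_i w_i=w-y$ and $w_i\le w/2$,
$$\sum_{i<j}w_iw_j=\tfrac12\sum_iw_i(w-y-w_i)\ge\tfrac12(w-y)\left(\tfrac w2-y\right)\ge\tfrac{w^2}4-wy .$$
Using $x+y\le k$, we obtain
$$|E(G_\pi)|-|E(H)|\le kw+\tfrac{k^2}2-\tfrac{w^2}4 ,$$
which is negative when $w>(2+\sqrt6)k$. For the last claim, take $T$ of minimum size. No iteration can be performed on a triangulation that has the fewest possible edges. $\square$

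## 4 The Merging Algorithm

We are now given an ordering $\sigma$ with $f$ fill-in edges, a tree decomposition $T$ of size $k$, and an integer $t$ with $0\le t\le k$. The aim is a triangulation with cliques of size at most $k+4t$.

For interval supergraphs, the method of [DS19] cuts the solution with few edges at its narrow places and lays out the wide stretches afresh with minimum width. Two difficulties arise when this is tried for fill-in. First, a wide stretch may contain hardly any fill-in edges, so nothing pays for laying it out again. Second, a stretch of a path has two ends, whereas a part of a tree may have arbitrarily many, and making a clique of each can greatly increase the width.

We meet the first difficulty by measuring a separator by its distance from a bag of $T$ rather than by its size. We meet the second by cutting through the parts attached at the ends, using a bounded number of their vertices.

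**Definition** The *defect* of a set $S\subseteq V$ is the minimum of $|S\setminus B_x|$ over the nodes $x$ of $T$. A vertex $v$ is *good* if $N(C_\sigma(v))$ has defect at most $t$, and *bad* otherwise.

The roots of the elimination forest are good.

**Definition** A *frame* of $G$ on a set $X\subseteq V$ is a tree decomposition of $G[X]$ in which, for every component $A$ of $G-X$, some bag contains $N(A)$. For $Q\subseteq X$, the frame is *$Q$-tight* if $|N(A')|\ge|N(A)|$ whenever $A$ is a component of $G-X$ and $A\subseteq A'\subseteq V\setminus Q$.

Frames are the torso tree decompositions of [KL23]. As an example, let $G$ be the path $a-b-c-d$, and let the bags of $T$ be its three edges. The set $X=\{a,c,d\}$ has defect $1$. The bags $\{a,c\}$ and $\{c,d\}$ form a frame on $X$. The bags $\{a\}$ and $\{c,d\}$ do not, because neither contains $N(\{b\})$.

The algorithm is shown in Figure 2. The *region* of a good vertex $v$ consists of $v$ and the bad vertices whose nearest good ancestor is $v$. When the region is removed from $C_\sigma(v)$, each remaining component is the set $C_\sigma(u)$ of a good descendant $u$.

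> **ALGORITHM Merge$(G,\sigma,T,t)$**
>
> **Input:** *An ordering $\sigma$ of $V$, a tree decomposition $T$ of size $k$, and an integer $0\le t\le k$.*
>
> **Output:** *An ordering $\pi$ with $\omega(G_\pi)\le k+4t$.*
>
> **For** every good vertex $v$, descendants first, compute an ordering $\pi_v$ of $C=C_\sigma(v)$:
>
> 1. Let $S=N(C)$, and let $U$ be the region of $v$.
> 2. Let $\rho$ be the concatenation of the orderings already computed for the components of $G[C\setminus U]$.
> 3. **If** $U=\{v\}$ **then** let $\pi_v$ be $\rho$ followed by $v$.
> 4. **Else**
>    - let $G_v$ be $G[C\cup S]$ with $S$ made a clique;
>    - find an $(S\cup U)$-tight frame of $G_v$ on a set $X$, using Lemmas 4 and 5;
>    - make every bag of the frame a clique, and find a perfect ordering of the resulting graph that ends with $S$;
>    - let $\pi_v$ list $C\setminus X$ in the order of $\rho$, and then $X\setminus S$ in this perfect ordering.
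>
> **Return** the concatenation of the orderings $\pi_v$ of the roots.

Figure 2: The merging algorithm

The next three lemmas show that bad vertices are few, that a region has a frame on few vertices, and that this frame can be made tight.

**Lemma 3** *The number of bad vertices is at most $kf$ if $t=0$, and at most $10kf/t^2$ if $1\le t\le k$.*

**Proof:** Call a pair of vertices *long* if no bag of $T$ contains both. Every long edge of $G_\sigma$ is a fill-in edge, so there are at most $f$ long edges.

A set $S$ of defect $\delta$ contains at least $\delta(\delta+1)/2$ long pairs. To see this, order $S$ by a perfect ordering of the graph obtained by making the bags of $T$ cliques. A vertex and its later neighbors in that graph lie in a bag, so it has at most $|S|-\delta-1$ later neighbors in $S$. Hence the first $\delta$ vertices of $S$ form at least $\delta,\delta-1,\dots,1$ long pairs, respectively, with later vertices of $S$.

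For a long pair $ab$, at most $k-1$ vertices share a bag with $a$ and also share a bag with $b$. Indeed, among the bags containing $a$, the one nearest to the bags containing $b$ contains all these vertices.

Now let $u$ be bad, and let $S=N(C_\sigma(u))$. The set $S\cup\{u\}$ is a clique of $G_\sigma$. There are two cases.

Suppose that more than $t/2$ of the edges from $u$ to $S$ are long. Since $u$ is the earlier end of each, there are at most $f/(\lfloor t/2\rfloor+1)$ such vertices $u$.

Otherwise, the vertices of $S$ that share a bag with $u$ form a set of defect at least $t/2+1$. This set contains at least $(t+2)(t+4)/8$ long edges, and each long edge arises in this way for at most $k-1$ vertices $u$.

The number of bad vertices is therefore at most
$$\frac f{\lfloor t/2\rfloor+1}+\frac{8(k-1)f}{(t+2)(t+4)},$$
which gives both bounds. $\square$

**Lemma 4** *Let $G$ have a rooted tree decomposition $T$ of size at most $h$, and let $0\le t\le h$ be an integer. Let $Q=S\cup U$, where $S$ lies in the root bag, and suppose that $N(D)$ has defect at most $t$ for every component $D$ of $G-Q$. Then $G$ has a frame of size at most $h+3t$ on a set $X\supseteq Q$, where $X=Q$ if $t=0$, and $|X\setminus Q|\le4(h/t)^2|U|$ if $t\ge1$.*

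**Proof:** If $t=0$ or $Q=V$, restrict the bags to $Q$. If $|U|\le t$, use the single bag $Q$. Assume that none of these cases holds, and call the vertices of $Q$ *terminals*.

By duplicating bags and inserting intermediate ones, we may assume that $T$ has an edge, that every node has at most two children, and that the symmetric difference of adjacent bags has at most one vertex. We first mark a few nodes of $T$. We then decide at which marked nodes each component is cut, and finally assemble the frame.

*Marking nodes.* Let $m(x)$ be the number of terminals that occur below a node $x$ but not in $B_x$. All of these belong to $U$. The root and the nodes with $m(x)>t$ form a subtree $T_0$. Different leaves of $T_0$ count disjoint sets of terminals, and $|U|>t$. So $T_0$ has $\ell\le|U|/t$ leaves. A subtree of $T$ *hangs* at $x\in T_0$ if it is rooted at a child of $x$ outside $T_0$.

The *weight* of $x\in T_0$ is the number of terminals outside $B_x$ that occur in subtrees hanging at $x$, plus one if $B_x$ differs from its parent's bag in a terminal.

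We bound the total weight. Going down the tree, a terminal appears for the first time only once. So terminals that first appear in a hanging subtree or across an edge of $T_0$ contribute at most $|U|$. The edges of $T_0$ can be partitioned into at most $\ell$ downward paths. On each path, the number of terminals that disappear is at most $h$ plus the number that appear. Hence the total weight is at most $2|U|+\ell h\le3h|U|/t$.

Mark the root and all nodes with two children in $T_0$. The rest of $T_0$ consists of paths. Walk down each path, and mark a node whenever the weight accumulated since the last mark, including that node, exceeds $t$. The number of marked nodes is at most
$$\ell+3h|U|/t^2\le4h|U|/t^2.\tag{3}$$

The marked nodes divide $T$ into edge-disjoint subtrees, which we call *segments*. Two edges are in the same segment if they lie on a path with no marked inner node. A segment contains one or two marked nodes, called its *ends*. Let $Q_P$ be the set of terminals in the bags of a segment $P$. For each end $x$ of $P$,
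$$|Q_P\setminus B_x|\le t+1\le2t.\tag{4}$$
If $P$ consists of $x$ and a subtree hanging at $x$, this holds because the root $y$ of that subtree has $m(y)\le t$. Otherwise $P$ consists of a path of $T_0$ and the subtrees hanging at its unmarked nodes. Every terminal of $Q_P\setminus B_x$ is then counted in the weight of these unmarked nodes, except possibly one that changes across the edge into the lower end. This weight is at most $t$.

*Cutting a component.* The marked nodes and the segments form a tree $I$, in which every segment is adjacent to its ends. Fix a component $D$ of $G-Q$. Root $I$ at a segment $P_D$ having a bag that contains all but at most $t$ vertices of $N(D)$. When dealing with $D$, the words "child" and "below" refer to this rooting.

We define a set $Z_D(x)$ for every marked node $x$, from the bottom up. Let $Y$ be the union, over the child segments $P$ of $x$, of

- the set $(N(D)\cap Q_P)\setminus B_x$, and
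- the set $Z_D(x')$, if $P$ has a second end $x'$.

If $|B_x\cap D|<|Y|$, we say that $D$ is *cut* at $x$ and put $Z_D(x)=B_x\cap D$. Otherwise we put $Z_D(x)=Y$.

Say that a vertex of $N(D)$ is *beyond* $x$ if it occurs in a segment below $x$ but not in $B_x$. Such a vertex does not occur in $P_D$, so at most $t$ vertices are beyond $x$. For a child segment $P$ with second end $x'$, the vertices beyond $x'$ are beyond $x$ and are not in $Q_P$. No vertex beyond $x$ occurs in two different branches at $x$. It follows by induction that $|Y|$, and hence $|Z_D(x)|$, is at most the number of vertices beyond $x$. Thus
$$|Z_D(x)|\le t\qquad\text{and}\qquad|Z_D(x)|\le|B_x\cap D|.\tag{5}$$

Let $X$ consist of $Q$ and all the sets $B_x\cap D$ such that $D$ is cut at $x$. By (3), $|X\setminus Q|\le4(h/t)^2|U|$.

*Assembling the frame.* Give every marked node $x$ the bag $(Q\cap B_x)\cup\bigcup_DZ_D(x)$. By (5), it has at most $h$ vertices. By (4) and (5), every segment $P$ with an end $x$ satisfies
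$$|Q_P|+\sum_D|Z_D(x)|\le h+2t.\tag{6}$$

If $x$ is the only end of $P$, attach to $x$ the bag $Q_P\cup\bigcup_DZ_D(x)$.

If $P$ has two ends $x$ and $x'$, number the components $D_1,\dots,D_p$ so that those with $|Z_D(x')|\le|Z_D(x)|$ come first. Join $x$ to $x'$ through a path of $p$ bags, of which the $j$-th is
$$Q_P\ \cup\ \bigcup_{i\le j}Z_{D_i}(x')\ \cup\ \bigcup_{i\ge j}Z_{D_i}(x).$$
The numbers $s_j=\sum_{i\le j}|Z_{D_i}(x')|+\sum_{i>j}|Z_{D_i}(x)|$ are first non-increasing and then increasing, so $s_j\le\max(s_0,s_p)$. By (5) and (6), the $j$-th bag has at most $|Q_P|+s_j+t\le h+3t$ vertices.

For every component $D$ and segment $P$, let $\Gamma_D(P)$ be the union of $Q_P$ and the sets $Z_D(x)$ of the ends of $P$. By construction, $\Gamma_D(P)$ lies in one of the new bags.

*Checking connectedness.* On the path built for a segment, the bags given $Z_D(x)$ form a subpath next to $x$, those given $Z_D(x')$ form a subpath next to $x'$, and the two overlap. So we may argue in $I$.

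The marked nodes and segments in which a terminal occurs form a subtree of $I$, and all their new bags contain it. Any other occurrence comes from a set $Z_D(x)$. The terminal reached that set through consecutive marked nodes from a segment in which it occurs. So its new bags are connected.

Next let $z\in X\cap D$. If $z\in Z_D(x)$, then $z$ reached $x$ through consecutive marked nodes from a node where $D$ is cut and whose original bag contains $z$. Consider the path in $I$ between two such cut nodes, and an inner marked node $y$ on it. We have $z\in B_y$. If $D$ is cut at $y$, then $z\in Z_D(y)$. Otherwise, by induction from the bottom, $Z_D(y)$ inherits $z$ from the next marked node below $y$ on the path. So the new bags containing $z$ are connected as well.

*Checking edges and neighborhoods.* Delete from $I$ the nodes at which $D$ is cut, and call the remaining subtrees *zones*. The top of every zone is a segment $P$. We claim that every vertex of $(X\cap D)\cup N(D)$ that occurs in a segment of the zone belongs to $\Gamma_D(P)$.

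Let $z\in N(D)$ be such a vertex, and take a highest segment of the zone in which it occurs. If this is $P$, then $z\in Q_P$. Otherwise $z$ is not in the original bag of that segment's parent $x$. So $z$ enters $Z_D(x)$ and is inherited up to an end of $P$.

Let instead $z\in X\cap D$. It occurs both in the zone and at a node where $D$ is cut. Hence it occurs at a cut node $x$ adjacent to the zone, and $z\in Z_D(x)$. Either $x$ is an end of $P$, or $z$ is inherited from $x$ up to an end of $P$. This proves the claim.

An edge between two terminals lies in some $Q_P$. Any other edge of $G[X]$ has both ends in $(X\cap D)\cup N(D)$ for some $D$. Its ends occur in a common segment, so the claim puts them in a common new bag.

Finally, a component $A$ of $G-X$ lies in some $D$. The original bags that meet $A$ form a subtree of $T$ with no node at which $D$ is cut, so they all belong to segments of one zone. Every vertex of $N(A)$ occurs in one of these bags. By the claim, $N(A)$ lies in a new bag. $\square$

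The next lemma is the pulling argument of [KL23].

**Lemma 5** *If $G$ has a frame of size at most $q$ on $X\supseteq Q$, then it has a $Q$-tight frame of size at most $q$ on a set $X'\supseteq Q$ with $|X'|\le|X|$.*

**Proof:** It suffices to show that a frame which is not tight can be replaced by one on fewer vertices. Let $A$ be a component of $G-X$ that violates tightness. Choose $A'$ with $A\subseteq A'\subseteq V\setminus Q$ so that $|N(A')|$ is minimum, and let $L=A'\cup N(A')$. Then $|N(A')|<|N(A)|$.

The graph $G[L\setminus A]$ has $|N(A')|$ disjoint paths from $N(A)$ to $N(A')$, where paths of one vertex are allowed. Otherwise, by Menger's theorem, a set $R\subseteq L\setminus A$ with $|R|<|N(A')|$ meets all paths between these sets. The component of $G-R$ containing $A$ would then lie in $A'$ and have its neighborhood in $R$, contrary to the choice of $A'$. Let $P_z$ be the path that ends at $z\in N(A')$.

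Put $X'=(X\setminus L)\cup N(A')$. This set contains $Q$. It is smaller than $X$, because $X\cap L$ contains $N(A)$. Replace every bag $B$ by
$$(B\setminus L)\cup\{z\in N(A'):P_z\text{ meets }B\}.$$
No bag grows, since the paths are disjoint and lie in $L$. Each $P_z$ meets $X$, and consecutive vertices of $X$ on it are either adjacent or are neighbors of one component of $G-X$. So they share an old bag. Hence the new bags containing $z$ form a non-empty subtree.

Assign to every component $F$ of $G-X$ a node $x_F$ whose old bag contains $N(F)$. Put $\tau(u)=\{x_F\}$ for $u\in F$. For $u\in X$, let $\tau(u)$ be the set of nodes whose old bags contain $u$. The sets $\tau$ of adjacent vertices intersect.

Every $u\in X'$ lies in the new bag of every node of $\tau(u)$. This is clear if $u\in X$. If $u\in N(A')\cap F$, it holds because $P_u$ meets $N(F)$. Therefore every edge of $G[X']$ lies in a new bag.

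A component of $G-X'$ either lies in $A'$ or is disjoint from $L$. In the first case its neighborhood lies in $N(A')$, which is contained in the new bag of $x_A$. In the second case it lies in a component $F$ of $G-X$. Each of its neighbors $u$ then has $x_F\in\tau(u)$, and so lies in the new bag of $x_F$. $\square$

**Theorem 6** *If $G_\sigma$ has $f$ fill-in edges, then Merge returns an ordering $\pi$ with $\omega(G_\pi)\le k+4t$. The number of fill-in edges of $G_\pi$ is at most $k^2f$ if $t=0$, and at most $(1+1700(k/t)^4)f$ if $1\le t\le k$.*

**Proof:** Put $\beta=k-1$ if $t=0$, and $\beta=170k^3/t^2$ otherwise. We prove by induction, for every good vertex $v$ and $C=C_\sigma(v)$, that $d_{\pi_v}(u)<k+4t$ for all $u\in C$, and that
$$\sum_{u\in C}d_{\pi_v}(u)\le\sum_{u\in C}d_\sigma(u)+\beta\cdot(\text{number of bad vertices in }C).\tag{7}$$
Concatenating orderings of sets with no edges between them changes no value of $d$. So $\rho$ inherits the bounds of its parts.

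We first obtain a decomposition of $G_v$. Take a node $r$ of $T$ with $|S\setminus B_r|\le t$. Restrict all the bags to $C\cup S$, and add $S\setminus B_r$ to each. The result is a tree decomposition of $G_v$ of size at most $k+t$, whose bag at $r$ contains $S$. Subsets of $C$ have the same neighborhoods in $G_v$ as in $G$.

Suppose that $U=\{v\}$. Then $d_{\pi_v}(v)=|S|=d_\sigma(v)$, which gives (7). The subtree of bags meeting $C$ and the subtrees of the vertices of $S$ intersect pairwise. So some bag contains $S$ and a vertex of $C$, and $|S|<k+t$.

Suppose now that $U$ contains $b\ge1$ bad vertices, so $|U|=b+1\le2b$. Every component of $G_v-(S\cup U)$ is the set of a good vertex, so its neighborhood has defect at most $t$. Lemma 4 with $h=k+t$, followed by Lemma 5, gives an $(S\cup U)$-tight frame of size at most $k+4t$. If $t=0$, then $X\setminus S=U$. If $t\ge1$, then
$$|X\setminus S|\le\big(1+16(k/t)^2\big)|U|\le34(k/t)^2b.\tag{8}$$

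Consider $u\in C\setminus X$. Let $A$ be its component in $G_v-X$, and let $K=C_\rho(u)$. Then $C_{\pi_v}(u)$ is a component of $G[K\cap A]$. The set $K\cup A$ avoids $S\cup U$, so tightness gives $|N(K\cup A)|\ge|N(A)|$. By (1),
$$d_{\pi_v}(u)\le|N(K\cap A)|\le|N(K)|=d_\rho(u).$$

Consider next $u\in X\setminus S$. Let $J$ be the chordal graph on $X$ obtained by making the bags of the frame cliques. A vertex $y\in N(C_{\pi_v}(u))$ lies in $X$ and follows $u$ in the chosen perfect ordering of $J$. It is joined to $u$ by a path whose inner vertices precede $u$ in $\pi_v$. Omitting the vertices outside $X$ leaves a path of $J$, by the definition of a frame. Since the ordering is perfect, $y$ is a later neighbor of $u$ in $J$. Hence $d_{\pi_v}(u)<k+4t$.

Thus only vertices of $X\setminus S$ contribute to the increase in (7). For $t\ge1$, each contributes less than $5k$, and by (8) their total is at most $\beta b$. For $t=0$, the last vertex of $\pi_v$ has value $|S|=d_\sigma(v)$, and each of the other $b$ vertices of $U$ has value at most $k-1$. This completes the induction.

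Summing (7) over the roots, and applying (2) and Lemma 3, proves the theorem. $\square$

**Corollary 7** *For every graph $G$ and every $0<\epsilon\le1$, there is a triangulation with cliques of size at most $(1+\epsilon)(tw(G)+1)$ and at most $c\,\epsilon^{-4}mf(G)$ fill-in edges, where $c$ is an absolute constant.*

**Proof:** Take $\sigma$ and $T$ optimal, and let $t=\lfloor\epsilon k/4\rfloor$. If $t=0$, then $k^2<16/\epsilon^2$. Otherwise $k/t\le8/\epsilon$. In both cases Theorem 6 gives the claim. $\square$

## 5 Implementation and Complexity

Neither algorithm requires optimal inputs, and both run in time polynomial in $n$ for all values of $k$ and $t$. We may assume that $T$ has at most $n$ nodes. Largest cliques and perfect orderings of chordal graphs can be found in polynomial time [RTL76].

Split performs fewer than $n^2$ iterations. Each examines the bags of $T$ to find an initial split and then makes at most $k$ exchanges.

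Merge treats at most $n$ regions. In Lemma 4, the modified decomposition has $O(nk)$ nodes, and the sets $Z_D(x)$ are computed in one pass for each component. In Lemma 5, the set $A'$ is found by computing a minimum vertex cut between $A$ and a new vertex adjacent to all of $Q$. Each replacement decreases $|X|$, so $O(n^2)$ maximum flow computations suffice for a region.

The algorithms can therefore combine the output of any method for reducing fill-in with the output of any method for reducing width. For example, Feige, Hajiaghayi and Lee [FHL08] find in polynomial time a tree decomposition of size $O(k\sqrt{\log k})$, where $k=tw(G)+1\ge2$. By Theorem 2, any triangulation can be changed in polynomial time into one with no more fill-in and with cliques of size $O(k\sqrt{\log k})$.

## 6 The Lower Bounds

We first show that the factor in Corollary 7 must grow as $\epsilon$ decreases. The graph is the four-cycle of cliques from [DS19], with suitably chosen sizes.

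**Theorem 8** *For all integers $s\ge1$ and $k>3s$, there is a non-chordal graph $G$ with $tw(G)+1=k$ in which every triangulation $H$ with $\omega(H)<k+s$ has at least $\frac{k-3s}{4s}\,mf(G)$ fill-in edges.*

**Proof:** Take disjoint cliques $A,B,C,B'$ of sizes $s,\,2s,\,k-3s,\,2s$. Join each completely to the next in this cyclic order. A triangulation contains all pairs between $A$ and $C$ or all pairs between $B$ and $B'$, since otherwise it has a chordless four-cycle. Either set of pairs alone makes $G$ chordal.

The first choice adds $s(k-3s)$ edges and has largest clique $k$. The second adds $4s^2$ edges and creates the clique $B\cup B'\cup C$ of size $k+s$. Hence $tw(G)+1=k$ and $mf(G)\le4s^2$, and $H$ must contain the first set of pairs. $\square$

Taking $s=\lfloor\epsilon k\rfloor+1$ and $k$ large shows that a factor $\Omega(1/\epsilon)$ is necessary. Taking $s=1$ shows that exactly optimal width may cost a factor $(k-3)/4$.

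The next theorem limits the constant in Theorem 2.

**Theorem 9** *For every $\gamma<1+\sqrt2$, there is a graph $G$ in which every minimum fill-in triangulation has a clique of size greater than $\gamma(tw(G)+1)$.*

**Proof:** Fix $\lambda$ with $\max(1,\gamma)<\lambda<1+\sqrt2$. Let $m$ be large, and put $z=m^4$, $s=m^2$ and $r=\lfloor\lambda m\rfloor$. Let $Z$ be an independent set of $z$ vertices. Let $W$ be the disjoint union of $r$ cliques $W_i$ of size $m^3$, so that $w=|W|=(\lambda-o(1))z$.

Join each pair between $Z$ and $W$ independently with probability $1/m$. The probability that some $s$ vertices of $W$ and some $s$ vertices of $Z$ have no edge between them is at most $(wz)^se^{-s^2/m}=o(1)$. Hence we can fix $G$ with $o(z^2)$ edges between $Z$ and $W$, in which every set of $s$ vertices of $W$ has more than $z-s$ neighbors in $Z$.

The bags $Z\cup W_i$ show that $tw(G)+1\le z+m^3$. Making $W$ a clique triangulates $G$, so $mf(G)\le\lambda^2z^2/2$. It suffices to show that every triangulation $H$ with $\omega(H)\le w-3s$ has more fill-in edges than this.

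We claim that some clique $B$ of $H$ separates two subsets of $W\setminus B$ of size $s$. Take a perfect ordering $\sigma$ of $H$. Let $v$ be the first vertex for which $C=C_\sigma(v)$ contains at least $s$ vertices of $W$, and let $R=V\setminus(C\cup N(C))$. If $|R\cap W|\ge s$, take $B=N(C)$. Otherwise take $B=N(C)\cup\{v\}$. In this case $R$ and the components of $G[C\setminus\{v\}]$ contain fewer than $s$ vertices of $W$ each, and at least $3s$ together. So they can be collected into two groups with at least $s$ such vertices each. This proves the claim.

A vertex with a neighbor in both subsets lies in $B$, so $|B\cap Z|\ge z-2s$. Now take a perfect ordering $\pi$ of $H$ that ends with $B$. If $u\in W_i\setminus B$ has $s$ predecessors in $W_i$, then they lie in $C_\pi(u)$, and $u$ is adjacent in $H$ to at least $z-3s$ vertices of $B\cap Z$. The same bound holds for every $u\in W\cap B$. Consequently, the number of fill-in edges of $H$ is at least
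$$\binom{z-2s}2+(w-rs)(z-3s)-o(z^2)=\left(\tfrac12+\lambda-o(1)\right)z^2 .$$
This exceeds $\lambda^2z^2/2$ for large $m$, because $\lambda<1+\sqrt2$. $\square$

## 7 Discussion

Insisting on minimum fill-in costs a factor less than $4.45$ in the size of the largest clique. Allowing any fixed relative error in that size keeps the fill-in within a constant factor of optimal. By Theorem 8, no such constant exists when the width must be exactly optimal.

Three quantitative gaps remain. The best constant in Theorem 2 lies between $1+\sqrt2$ and $2+\sqrt6$. The best factor in Corollary 7 lies between $\Omega(1/\epsilon)$ and $O(\epsilon^{-4})$. For exactly optimal width, it lies between $\Omega(k)$ and $k^2$. We suspect that the last two lower bounds give the true orders. Our analysis charges every bad vertex for an entire bag, although many of its neighbors in that bag may already be adjacent to it in $G$.

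## References

[ACP87] S. Arnborg, D. G. Corneil and A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM Journal on Algebraic and Discrete Methods* 8, 1987.

[AKR93] A. Agrawal, P. Klein and R. Ravi. Cutting down on fill using nested dissection: provably good elimination orderings. In *Graph Theory and Sparse Matrix Computation*, Springer, 1993.

[BD02] P. Bellenbaum and R. Diestel. Two short proofs concerning tree-decompositions. *Combinatorics, Probability and Computing* 11, 2002.

[BG96] A. Becker and D. Geiger. A sufficiently fast algorithm for finding close to optimal junction trees. In *Proceedings of UAI*, 1996.

[DS19] D. Dereniowski and A. Stański. On tradeoffs between width- and fill-like graph parameters. *Theory of Computing Systems* 63, 2019. arXiv:1802.09620.

[FHL08] U. Feige, M. Hajiaghayi and J. R. Lee. Improved approximation algorithms for minimum weight vertex separators. *SIAM Journal on Computing* 38, 2008.

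[GC23] M. Ghahremani and J. Chlebíková. Safe edges: a study of triangulation in fill-in and tree-width problems. arXiv:2306.17811, 2023.

[KL23] T. Korhonen and D. Lokshtanov. An improved parameterized algorithm for treewidth. In *Proceedings of STOC*, 2023. arXiv:2211.07154.

[Ko21] T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In *Proceedings of FOCS*, 2021. arXiv:2104.07463.

[Li90] J. W. H. Liu. The role of elimination trees in sparse factorization. *SIAM Journal on Matrix Analysis and Applications* 11, 1990.

[RS86] N. Robertson and P. D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. *Journal of Algorithms* 7, 1986.

[RTL76] D. J. Rose, R. E. Tarjan and G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM Journal on Computing* 5, 1976.

[Ya81] M. Yannakakis. Computing the minimum fill-in is NP-complete. *SIAM Journal on Algebraic and Discrete Methods* 2, 1981.
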